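# Dynamic Suffix Array with Log-Squared Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic suffix array maintains a text under updates and reports entries of its suffix array (SA) and inverse suffix array (ISA). Kempa and Kociumaka [STOC 2022] achieved $O(\log^4 n)$-time SA queries, $O(\log^5 n)$-time ISA queries, and $O(\log^{3+o(1)}n)$-time updates. We reduce both query times to $O(\log^2 n)$, with slightly faster updates. With $O(\log^{3+\varepsilon}n)$-time updates, both queries take $O((\log n/\log\log n)^2)$ time. The structure is deterministic, all bounds are worst-case, and the updates include cut-paste. We also show that either query is at least as hard as dynamic planar range counting. This gives an unconditional $\widetilde\Omega(\log^{3/2}n)$ lower bound, and it shows that still faster queries would improve the best known bound for range counting.

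## 1 Introduction

The suffix array $\mathrm{SA}[1..n]$ of a text $T$ lists the starting positions of the suffixes of $T$ in lexicographic order [MM93]. We write $\mathrm{ISA}$ for the inverse permutation. One edit can change almost every entry of both arrays, so for a changing text the entries have to be computed on demand.

As in [KK22], a *dynamic text* starts as a single sentinel character. An update inserts a character, deletes a character, or exchanges two adjacent fragments of any length (*cut-paste*). The sentinel always stays at the end.

**Problem 1.1.** How fast can SA and ISA queries be if updates must take polylogarithmic time?

**Previous Work.** Amir and Boneh obtained $\widetilde O(k)$-time queries with $\widetilde O(n/k)$-time substitutions [AB20], and later $O(\log^5 n)$-time SA queries with $\widetilde O(n^{2/3})$-time edits [AB21]. Kempa and Kociumaka [KK22] made all operations polylogarithmic. To our knowledge, their bounds, shown in the table below, have not been improved. Nishimoto and Tabei [NT24] achieved compressed space with $O(\log^7 n)$-time SA queries, $O(\log^5 n)$-time ISA queries, and expected $O(\log^8 n)$-time edits.

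**Our Results.** Let $N=n+\sigma$, where $n$ is the current text length and $[0..\sigma)$ is the alphabet.

**Theorem 1.2.** *For every constant $\varepsilon>0$, a dynamic text can be maintained deterministically within the worst-case bounds of row (a), and within those of row (b).*

| | SA query | ISA query | Update |
|---|---|---|---|
| [KK22] | $O(\log^4N)$ | $O(\log^5N)$ | $O\big(\log^3N\frac{(\log\log N\log^*N)^2}{\log\log\log N}\big)$ |
| (a) | $O(\log^2N)$ | $O(\log^2N)$ | $O(\log^3N\log\log N\log^*N)$ |
| (b) | $O\big((\frac{\log N}{\log\log N})^2\big)$ | $O\big((\frac{\log N}{\log\log N})^2\big)$ | $O(\log^{3+\varepsilon}N)$ |

**Theorem 1.3.** *In the cell-probe model with $\Theta(\log n)$-bit cells, consider a structure that supports substitutions in a text over five letters in polylogarithmic worst-case time. Its SA queries need $\log^{3/2}n/(\log\log n)^{O(1)}$ time. The same holds for ISA queries.*

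Theorem 1.3 follows from a reduction from dynamic planar range counting. With polylogarithmic updates, the best known query time for that problem is $O((\log n/\log\log n)^2)$ [BGJS11], which row (b) matches. This time is optimal for weighted points [Lar12], but the unweighted case is open [Ko26]. We do not prove that row (b) is optimal.

**Technical Contributions.** We keep the outline of [KK22]. A query discovers longer and longer prefixes of the target suffix through range queries on points derived from synchronizing sets [KK19]. We use the dynamic strings of [KK22] as a black box, and we borrow the classification of periodic fragments by root and type from these two papers. Two ingredients are new.

1. A worst-case dynamic range selection structure whose query time depends on the *relative frequency of the answer* in the query range.
2. A reduction in which each query range is an interval of SA around the target. The costs of all range queries then add up to the worst-case cost of a single one.

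**Related Work.** Telescoping search costs are familiar from biased search trees [BST85]. Our range structure is a variant of the wavelet tree [GGV03], and it uses the packed approximate counters of [BGJS11]. Looking for frequent values in a block comparable in size to the query range is an idea from range majority queries [KN08]. We obtain worst-case bounds by background rebuilding, in the manner of [Ove83, WL85]. For static texts in compressed space, see [KK23].

## 2 Preliminaries

The last character of $T[1..n]$ is the sentinel, which is the smallest letter and occurs nowhere else. We write $T[i..j)=T[i]\cdots T[j-1]$, omitting any positions outside $[1..n]$. The shortest period of a string $U$ is $\mathrm{per}(U)$.

For a possibly infinite string $P$, let $\mathrm{beg}(P)$ be the number of suffixes of $T$ smaller than $P$, and let $\mathrm{occ}(P)$ be the number with prefix $P$. The latter occupy $\mathrm{SA}(\mathrm{beg}(P)..\mathrm{beg}(P)+\mathrm{occ}(P)]$.

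Until the end of Section 7, $N\ge\sigma$ is a fixed integer and there are fewer than $N$ text updates. We fix an integer $b\ge32$ with $b=O(\log^{1/6}N)$ and put $L=\lceil\log_bN\rceil$. Then

$$b^2(\log\log N)^2=O(L).\tag{1}$$

We work in the word RAM with $\Omega(\log N)$-bit words and use three deterministic worst-case tools:

- fusion nodes, which are built on $O(b)$ integers in $b^{O(1)}$ time and answer predecessor queries in $O(1)$ time [FW93];
- order maintenance with $O(1)$-time insertions and comparisons [DS87];
- dictionaries on $O(\log N)$-bit keys with $O((\log\log N)^2)$-time operations [AT07].

**Fact 2.1.** *Let $p=\mathrm{per}(U)$.*

1. *Every fragment of $U$ of length at least $2p$ has shortest period $p$.*
2. *If $c$ is a letter and $p$ is not a period of $Uc$, then $\mathrm{per}(Uc)>|U|-p$.*

*Proof.* By the periodicity lemma, a string with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$. In part 1, a smaller period would therefore make a proper divisor of $p$ a period of $U$. In part 2, a period $p'\le|U|-p$ of $Uc$ would be a multiple of $p$, giving $c=U[|U|+1-p']=U[|U|+1-p]$. ∎

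**Definition 2.2 ([KK19]).** A set $\mathsf S\subseteq[1..|U|-2\tau+1]$ is a *$\tau$-synchronizing set* of $U$ if it has two properties.

- *Consistency:* whether $i\in\mathsf S$ depends only on $U[i..i+2\tau)$.
- *Density:* for $i\in[1..|U|-3\tau+2]$, we have $\mathsf S\cap[i..i+\tau)=\emptyset$ if and only if $\mathrm{per}(U[i..i+3\tau-1))\le\tau/3$.

**Theorem 2.3 ([KK22, Sections 8 and 9]).** *A growing collection of strings of length $O(N)$ can be maintained deterministically through $N^{O(1)}$ operations. Equal strings receive equal $O(\log N)$-bit identifiers, and the following worst-case bounds hold.*

1. *Accessing a character, or computing the longest common prefix or suffix of two stored strings, takes $O(\log N\log^*N)$ time.*
2. *Each of the following takes $O(\log^2N)$ time: adding a letter, a concatenation, or the two parts of a split; computing $\mathrm{per}(U)$ or reporting that it exceeds $|U|/2$; and finding the shift that turns a primitive $U$ into its canonical rotation. All rotations of $U$ have the same canonical rotation.*
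3. *For $\tau\le|U|/2$, a $\tau$-synchronizing set $\mathsf S(\tau,U)$ can be computed in $O(\frac{|U|}{\tau}\log^2N)$ time. Any $\tau$ consecutive positions contain $O(\log^*N)$ of its elements, and consistency holds across all strings $U$.*

*Canonical rotations and synchronizing sets do not change as the collection grows.*

Part 3 combines Lemma 9.3, Observation 9.4, and Proposition 9.7 of the arXiv version. We have rounded the time bounds in parts 2 and 3 upwards. For $\tau>|U|/2$, we set $\mathsf S(\tau,U)=\emptyset$.

## 3 Technical Overview

A query finds prefixes $P_1,P_2,\dots$ of the target suffix. Each is about $b$ times as long as the previous one, or longer, so there are at most $L$ steps. Typically, the occurrences of $P_i$ form an $x$-range in a planar point set. The occurrences of $P_{i+1}$ are then the points of this range with one particular $y$-coordinate.

Suppose the range has $m$ points and $m'$ of them have that coordinate. Section 4 finds it in $O(L(1+\log_b(m/m')))$ time. Since $m'$ becomes the next $m$, the total is $O(L^2)$. To obtain this bound, we cover the range by a window with not many more than $m$ points, and we search a tree in which values frequent in the window lie near the root. Full trees at all window sizes would make updates too slow, so most of the trees are truncated.

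For the costs to telescope, each step must query exactly the interval produced by the previous one. Section 6 arranges this by attaching points to the *ends* of prefixes and letting each $y$-coordinate end at a point of the next level. When a prefix is periodic, we jump to the end of the periodicity using Section 5. These jumps telescope too, because successive periods grow.

## 4 Frequency-Sensitive Range Counting and Selection Queries

We consider points with distinct $x$-coordinates and arbitrary $y$-coordinates. Coordinates, including those of deleted points, can be compared in constant time. A *range* $I$ is an interval of positions in the $x$-order. Each of the following queries determines a value $y$.

- $\mathsf{select}(I,r)$: $y$ is the $r$th smallest $y$-coordinate in $I$, counted with multiplicity.
- $\mathsf{rank}(I,q)$: $y$ is the $y$-coordinate of a given point $q\in I$.

Both queries return the number of points of $I$ below $y$, the number $m'$ of points of $I$ at $y$, and one of these $m'$ points. We write $m=|I|$.

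**Theorem 4.1.** *A set of at most $N$ points can be maintained with worst-case update time $b^{O(1)}\log^2N\log\log N$ and query time $O(L(1+\log_b(m/m')))$.*

We first treat lists over a small alphabet. From these we build a structure for one window, and then we maintain the windows.

### 4.1 Lists over a Small Alphabet

**Lemma 4.2.** *Consider lists of $N^{O(1)}$ items, each with an $O(\log N)$-bit weight and a symbol in $[0..\kappa)$, where $\kappa=O(b^2)$. Inserting, deleting, or modifying an item, and splitting or concatenating lists, take $b^{O(1)}L$ time. In $O(L)$ time we can:*

1. *convert between a pointer to an item and its position;*
2. *count the items of a range with symbol smaller than a given one;*
3. *find the next item with a given symbol;*
4. *find the previous or next item with weight below a given threshold.*

*The $r$th smallest symbol in a range of $m$ items can be found in $O(L+b^2\log(m/m'))$ time, where $m'$ is its multiplicity in the range. A sorted list can be searched with $O(\log N)$ comparisons.*

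*Proof.* Store the items in the leaves of a $(b,2b)$-tree. Each node knows its parent, its index among its siblings, and its leftmost item. The leftmost items support binary search.

A *group* is a sequence of consecutive siblings. For each group, store its minimum weight and, for every $c\le\kappa$, its number of items with symbol below $c$. A range splits into $\gamma=O(L)$ groups, which gives query 2.

Each node also stores a fusion node on the prefix sums of its children's sizes. For each child, it stores the next child containing each symbol, and fusion nodes on the running weight minima in both directions. Queries 1, 3, and 4 then take constant time per level.

For selection, let $q=\lceil\log N/b^2\rceil$. For each group and each multiple $\lambda=O(\log N)$ of $q$ such that the group has fewer than $2^{\lambda+2q}$ items, divide its counts by $2^\lambda$ and round down. Pack the results into $2q$-bit fields, which occupy $O(1)$ words. All data of a node can be recomputed from its children in $b^{O(1)}$ time, and an update changes $O(L)$ nodes.

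Let $v[c]$ count the items of the query range with symbol below $c$. We seek the symbol $c^*$ with $v[c^*]<r\le v[c^*+1]$. Take the least $\lambda\ge0$ with $m<2^{\lambda+2q}$ and add the $\gamma$ packed vectors. No field overflows. Unpacking and multiplying by $2^\lambda$ gives a nondecreasing vector $\tilde v$ in $O(L)$ time. If $\lambda=0$, then $\tilde v=v$ and we are done. Otherwise,

$$v[c]-\eta\le\tilde v[c]\le v[c],\qquad\text{where }\eta=\gamma2^\lambda\le\gamma m/2^q.$$

Use query 2 to test two candidates: the largest $c$ with $\tilde v[c]<r$, and the largest $c$ with $\tilde v[c]<r-\eta$. If the first is not $c^*$, then $v[c^*+1]<r+\eta$. If the second is not $c^*$ or does not exist, then $v[c^*]\ge r-\eta$.

If both tests fail, then $m'<2\eta$, and so $\log(m/m')\ge q-O(\log L)=\Omega(q)$. In this case we find $c^*$ by binary search, in $O(L\log b)=O(b^2\log(m/m'))$ time. ∎

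### 4.2 A Single Window

To *copy a changing point set at speed $v$*, we move a cursor through it in $x$-order and transfer $v$ points after each update. Updates behind the cursor are also applied to the copy. Once no point remains ahead, the cursor moves to $+\infty$. The copy is complete after $s$ updates if at most $vs$ distinct points were present during that time.

**Lemma 4.3.** *Let $0\le u\le t-2$ and $t=O(L)$. An initially empty point set can be maintained through fewer than $b^t/2$ updates, each taking $(t-u)b^{O(1)}\log N$ worst-case time. A query takes*

$$O\big(L\cdot\min(t-u,\;1+t-\log_bm')+b^2\log(m/m')\big)$$

*time. It may report failure, but only if $u>0$ and $m'<3b^u$.*

*Proof.* **Components.** The *load* of a set of $y$-values is the number of updates so far, including deletions, whose $y$-coordinate lies in the set. We keep these coordinates in a balanced tree, which gives loads and medians of intervals in $O(\log N)$ time.

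For each level $i\in[u..t]$, a balanced tree stores a growing set $Z_i$ of $y$-values, called *marks*. Initially these sets are empty, and $Z_t$ stays empty. An *$i$-gap* is one of the $|Z_i|+1$ open intervals delimited by $Z_i$.

For $i\ge u+2$, each $i$-gap $G$ has a finite set $D(G)\subseteq G$. This set cuts $G$ into *cells*: the singletons of $D(G)$ and the remaining open intervals. The *directory* of $G$ is a list of the points with $y\in G$, in $x$-order. The symbol of a point is the index of its cell.

We maintain three invariants.

- **(I1)** The sets of marks are nested, $Z_{i+1}\subseteq Z_i$, and every $i$-gap has load below $b^i$.
- **(I2)** For consecutive marks $z<z'$ of $Z_i$, the interval $[z,z']$ has load at least $b^i/8$.
- **(I3)** For an $i$-gap $G$ with $i\ge u+2$, we have $Z_{i-1}\cap G\subseteq D(G)\subseteq Z_{i-2}$, and every open cell has load below $3b^{i-2}$.

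By (I1), the gaps form a tree, and each gap with a directory stores its children. A value lies in at most two of the closed intervals in (I2). Hence an $i$-gap contains at most $16b^2+1$ marks of $Z_{i-2}$. It therefore has $O(b^2)$ cells and children, and Lemma 4.2 applies to its directory.

**Updates.** We apply the update to the directories of all gaps containing its $y$-coordinate. We then process these gaps from the bottom up.

When a $u$-gap reaches load $b^u$, we add its median to $Z_u$. This preserves the load bounds of (I1) and (I2) at level $u$.

An $i$-gap $G$ with $i>u$ works in *rounds*. A round lasts for $b^{i-2}$ updates falling in $G$, or for one such update if $i=u+1$. At the start of a round, we do the following.

1. If $G$ has load $W\ge b^i/2$, then $i<t$ and $G$ has a parent $G'$. We choose a *splitter* $z\in D(G')\cap G$ such that the parts of $G$ strictly below and strictly above $z$ each have load at most $W/2+3b^{i-1}$.
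2. If $i\ge u+2$, we record the set $Z_{i-2}\cap G$. We begin copying the points of $G$, at speed $b^2$, into a new directory based on this set. If there is a splitter, we instead build one directory for each side and omit the points at $z$.

To find the splitter, consider the median of $G$. If it belongs to $D(G')$, take it. Otherwise it lies in an open cell of $G'$. By (I3), this cell is contained in $G$ and has load below $3b^{i-1}<W$. One of its endpoints therefore lies in $G$, and we take that endpoint.

When the round ends, the splitter, if any, joins $Z_i$, and the new directories replace the old one. Each resulting gap starts a new round. The work per update is $b^{O(1)}\log N$ at each level.

**Invariants.** We claim that every round starts with load at most $3b^i/4$. A round adds at most $b^{i-1}$ to the load. Without a splitter, it ends with load below $b^i/2+b^{i-1}$. With a splitter, each side ends with load at most $3b^i/8+4b^{i-1}$. Since $b\ge32$, the claim follows by induction. Loads thus stay below $b^i$, which also shows that copying finishes in time. Splitters come from $D(G')\subseteq Z_{i-1}$, so (I1) holds.

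Each side of a splitter, together with the splitter itself, has load at least $W/2-3b^{i-1}\ge b^i/8$. Loads never decrease, so (I2) holds.

For (I3), let $\mathcal D_i$ be the union of $Z_i$ and the sets $D(G)$ over all $i$-gaps. A newly recorded set contains the current $D(G)$, so $\mathcal D_i$ only grows. Every mark of $Z_{i-1}$ was chosen from $\mathcal D_i$, which proves the first inclusion. The second holds by construction.

When a set is recorded, its open cells are $(i-2)$-gaps and have load below $b^{i-2}$. The directory is built during one round and used during the next. Its cells therefore gain load at most $2b^{i-2}$.

**Queries.** We start at the only $t$-gap. At an $i$-gap $G$ containing $y$, we know the interval of its directory corresponding to $I$ and the number of points of $I$ below $G$. We find the cell containing $y$. For $\mathsf{select}$ this is a symbol selection, and for $\mathsf{rank}$ it is a scan of $D(G)$. There are three cases.

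- If the cell is a singleton, queries 2 and 3 of Lemma 4.2 give the answer.
- If the cell is open and $i>u+2$, it lies in one child of $G$, which we find by scanning. By (I3), that child is a union of consecutive cells. A constant number of counting queries translates the interval to its directory and updates the number of points below.
- If the cell is open and $i=u+2$, it holds fewer than $3b^u$ points. For $u=0$, we retrieve these at most two points and answer directly. Otherwise we report failure.

Level $i$ is visited only if $m'<b^i$. This gives the minimum in the claimed bound, since each visit costs $O(L)$ apart from the second term in the selection time.

To sum those second terms, let $m_i$ be the length of the interval at a visited level $i$, and set $m_i=m'$ below the last visited level. An open cell at level $i$ contains every $(i-2)$-gap that it meets. Hence the symbol selected at level $i$ has multiplicity at least $m_{i-2}$. Finally, $\sum_i\log(m_i/m_{i-2})\le2\log(m/m')$. ∎

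### 4.3 The Data Structure

*Proof of Theorem 4.1.* Let $\bar h$ be the least power of two with $\bar h\ge L$. Let $\mathrm{low}(h)$ be the largest power of two dividing $h$. For each $h\in[1..\bar h]$, we maintain windows such that every range of at most $M=b^h$ points lies in one of them. Each window uses Lemma 4.3 with

$$t=h+2,\qquad u=\max(0,\;h-2\,\mathrm{low}(h)).$$

**Windows.** Fix $h$. A set of *separators*, initially $\{-\infty\}$, cuts the $x$-axis into *blocks*, each starting at its separator.

Every separator works in rounds. At the start of a round, it fixes a new window. This is an $x$-interval containing $12M$ points on each side of the separator, or extending to infinity on a side with at most $12M$ points. We copy its points at speed $25$ into a new instance of Lemma 4.3. The round ends after $M$ updates falling in the current or the new window. The new window then becomes current. The initial current window is the whole axis.

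A window sees at most $2M$ updates between being fixed and being discarded. It thus has at most $14M$ points on each side of its separator, and at least $10M$ on each bounded side. Its instance receives at most $27M<b^t/2$ updates, including the copied points.

Separators change by two rules.

- When a block without a pending separator reaches $8M$ points, its median becomes a *pending* separator and starts a round. When this round ends, it becomes a separator. Its window covers the block, so the block has between $7M$ and $9M$ points in the meantime. Both new blocks have between $3M$ and $5M$ points.
- When two adjacent blocks together have at most $2M$ points, we discard the separator between them. A deletion causes at most two such merges, and neither involves a block with a pending separator.

Every block therefore has at most $9M$ points. A range of at most $M$ points is thus covered by the current window of the block in which it starts. Any two adjacent blocks have more than $2M$ points, so an update affects only the windows of $O(1)$ nearby blocks.

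We keep all points in a list of Lemma 4.2, together with special items for separators and window endpoints. In $O(L)$ time, this list finds the covering window and translates a range into its positions.

Summed over all $h$, the update time is

$$b^{O(1)}\log N\sum_{h\le\bar h}\mathrm{low}(h)=b^{O(1)}\log N\cdot O(L\log L).$$

**Queries.** Let $h_0=\max(1,\lceil\log_bm\rceil)$ and $\Lambda=\log_b(m/m')$. We first query the covering window for $h=h_0$. After a failure, we replace $h$ by $h+\mathrm{low}(h)$ and try again. This sequence cannot skip a power of two. At a power of two we have $u=0$, so the query succeeds with $h\le\bar h$.

The value $\mathrm{low}(h)$ at least doubles with each attempt, so $h-h_0<\mathrm{low}(h)$ throughout. A failure therefore implies

$$m'<b^{u+1}\le b^{h_0-\mathrm{low}(h)}\le m\,b^{1-\mathrm{low}(h)},$$

that is, $\mathrm{low}(h)<1+\Lambda$. The values $\mathrm{low}(h)$ of the failed attempts thus sum to less than $2(1+\Lambda)$. Consequently, $t-u$ sums to $O(1+\Lambda)$ over those attempts, and the successful attempt has $1+t-\log_bm'=O(1+\Lambda)$.

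Each of the $O(\log L)$ attempts also incurs the term $O(b^2\Lambda\log b)$. By (1), these terms total $O(L\Lambda)$. ∎

## 5 Modular Constraint Queries

Periodic prefixes require a version of the modular constraint queries of [KK22] whose cost depends on the exponent involved. For a multiset $\mathcal X$ of integers, a fixed $p\ge1$, and $\delta\in[0..p)$, define

$$F_\delta(g)=\sum_{g'\ge g}|\{x\in\mathcal X:x\ge\delta+g'p\}|.$$

**Proposition 5.1.** *A multiset $\mathcal X$ of at most $N$ integers from $[0..N]$ can be maintained with $b^{O(1)}\log^2N$-time updates so that each of the following takes $O(L\log_b(g+b))$ time:*

1. *given $\delta$ and $g\in[0..N+1]$, computing $F_\delta(g)$;*
2. *given $\delta$ and $r\in[1..F_\delta(0)]$, finding the largest $g$ with $F_\delta(g)\ge r$.*

*Proof.* Let $E_x=\lfloor x/p\rfloor$ and $\Phi(g)=\sum_{x:E_x\ge g}(E_x-g)$. Then

$$F_\delta(g)=\Phi(g)+|\{x:E_x\ge g,\ x\bmod p\ge\delta\}|,$$

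and hence $\Phi(g)\le F_\delta(g)\le\Phi(g-1)$.

We use a $b$-ary Fenwick tree [Fen94]. For $g\in[1..b^{L+1}]$, let $\pi(g)$ be $g$ with its lowest nonzero base-$b$ digit set to zero. Bucket $g$ holds the elements with $E_x\in[\pi(g)..g)$, and one more bucket holds all of $\mathcal X$. The nonempty buckets are kept in a dictionary. Each stores its size, its sum of $E_x$, and a list sorted by decreasing $x\bmod p$, with these residues as weights. An element belongs to $O(bL)$ buckets, which gives the update time.

The elements with $E_x<g$ are partitioned by the buckets $g,\pi(g),\pi(\pi(g)),\dots$. We spend $O(L)$ time on each of these and subtract the results from the totals. This answers query 1.

For query 2, first find the least $g_1\ge0$ with $\Phi(g_1)<r$. To do so, try $0,1,b,b^2,\dots$, and then determine the digits of $g_1-1$ from the most significant one. Each trial adds one bucket to totals that are already known. By (1), each digit costs $O(L)$ time.

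We have $F_\delta(g_1+1)<r$ and, if $g_1>0$, also $F_\delta(g_1-1)\ge r$. One evaluation of $F_\delta(g_1)$ now determines the answer. ∎

## 6 SA and ISA Query Algorithm

In this section the text is fixed. We define the stored components, describe one step for nonperiodic and for periodic prefixes, and then add up the costs.

The *target* is the suffix of rank $i$ for a query $\mathrm{SA}[i]$, and the given suffix for an ISA query.

### 6.1 The Index Core

For each level $k\in[0..L]$, let $\tau_k=b^k$ and $\mathsf S_k=\mathsf S(\tau_k,T)$.

**Runs.** A *$k$-run* is a fragment $T[\rho..e)$ of length at least $3\tau_k$, with shortest period $p\le\tau_k/3$, that cannot be extended in either direction with period $p$. The sentinel ensures $e\le n$. By Fact 2.1, distinct $k$-runs overlap in fewer than $\tau_k$ positions. A run has the following attributes.

- Its *root* $H$ is the canonical rotation of $T[\rho..\rho+p)$.
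- Its *type* is $-$ if $T[e]<T[e-p]$, and $+$ otherwise.
- The occurrences of $H$ in the run start in one residue class modulo $p$. Its *last boundary* $f$ is the member of this class in $(e-p..e]$.
- Its *reach* is $f-\rho$.
- Its *key* is $T[f..s+4\tau_{k+1})$, where $s=e-2\tau_k+1$.

The $k$-runs with a given root and type form a *family*, and a dictionary locates the families. For each family, we store a list in order of decreasing reach, with reaches as weights. We store Theorem 4.1 with this order as the $x$-order and the keys as $y$-coordinates. We also store Proposition 5.1 on the reaches, with $p=|H|$.

**Lemma 6.1.** *Every $k$-run $T[\rho..e)$ satisfies $e-2\tau_k+1\in\mathsf S_k$.*

*Proof.* Put $\tau=\tau_k$ and $j=e-3\tau+1$. The fragment $T[j..e)$ has a period at most $\tau/3$. By Fact 2.1, $T[j+1..e]$ does not. By density, $\mathsf S_k$ misses $[j..j+\tau)$ and meets $[j+1..j+\tau]$. ∎

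**Anchors.** Let $\mathsf A_0=[1..n]$ and, for $k\ge1$,

$$\mathsf A_k=\{s+4\tau_k:s\in\mathsf S_{k-1}\}\cap[1..n].$$

An *anchor* $a\in\mathsf A_k$ has the following attributes.

- Its *context* is the reverse of $T[a-8\tau_k..a)$.
- Let $s$ be the largest element of $\mathsf S_k\cap[a-8\tau_k..a-2\tau_k]$. Its *offset* is $a-s$ and its *key* is $T[a..s+4\tau_{k+1})$. If there is no such $s$, the offset is infinite and the key is empty.
- Its *flag* is 1 if $T[a-4\tau_k..a)$ lies in a $k$-run of type $-$ with $f<a$, and 0 otherwise.

We store $\mathsf A_k$ in a list sorted by context, with ties broken arbitrarily. The symbol of an anchor is its flag. Its weight is the length of the longest common prefix of its context and the preceding one, or 0 for the first anchor. We store Theorem 4.1 with this order as the $x$-order and the keys as $y$-coordinates.

**Positions.** Each level has a list with one item per text position. The item at $a$ is linked in both directions to the record of anchor $a$. The item at $e$ is linked in the same way to the record of the run $T[\rho..e)$, and it carries a special symbol. Records store only relative positions. In $O(L)$ time, we can move between positions and records, or find the next run end.

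Finally, a balanced tree with subtree sizes stores the strings $T[a..a+4)$ for all $a\in\mathsf A_0$.

**Definition 6.2.** A *level-$k$ state* consists of positions $j,a$ and the value $\mathrm{beg}(P)$, where $P=T[j..a)$ is a prefix of the target and

$$a\in\mathsf A_k,\qquad4\tau_k\le|P|\le8\tau_k,\qquad\mathrm{occ}(P)\ge2.$$

In an ISA query, $j$ is the starting position of the target.

A step finds a longer prefix $P'$ of the target, an occurrence of $P'$, and the values $\mathrm{beg}(P')$ and $\mathrm{occ}(P')$. If $\mathrm{occ}(P')=1$, that occurrence is the target and has rank $\mathrm{beg}(P')+1$, so the query ends. Otherwise $P'$ does not contain the sentinel, so it was not truncated at the end of $T$.

**Lemma 6.3.** *In a level-$k$ state, the map $j'\mapsto j'+|P|$ is a bijection from the occurrences of $P$ to a range of the list $\mathsf A_k$. This range can be found in $O(L)$ time.*

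*Proof.* Since $P$ has no sentinel, $j'+|P|\le n$. For $k\ge1$, the length-$2\tau_{k-1}$ fragment starting at $a-4\tau_k\in\mathsf S_{k-1}$ lies inside $P$. By consistency, $j'+|P|$ is an anchor. Since $|P|\le8\tau_k$, these are exactly the anchors whose context begins with the reverse of $P$. They form a range around $a$, delimited by the nearest weights below $|P|$. ∎

Both kinds of step end with the following query.

**Lemma 6.4.** *Suppose the suffixes in $\mathrm{SA}(\beta..\beta+m]$ include the target and share a prefix $U$. Suppose they correspond bijectively to a range $I$, and that for every key $Y$ in $I$, the suffixes of $T$ with prefix $UY$ are exactly those corresponding to points of $I$ with key $Y$.*

*Let $Y^*$ be the key of the target and $P'=UY^*$. Given $\beta$, one query on $I$ yields $\mathrm{beg}(P')$, $\mathrm{occ}(P')$, and the point of an occurrence of $P'$. It takes $O(L(1+\log_b(m/\mathrm{occ}(P'))))$ time.*

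*Proof.* The assumption implies that no key in $I$ is a proper prefix of another. Distinct keys are therefore ordered as their suffixes are. For an SA query, call $\mathsf{select}(I,i-\beta)$. For an ISA query, call $\mathsf{rank}$ on the target's point and keep that point. The two returned counts are $\mathrm{beg}(P')-\beta$ and $\mathrm{occ}(P')$. ∎

### 6.2 The Nonperiodic Prefixes

A state is *nonperiodic* if the offset of $a$ is at most $|P|$. Equivalently, $\mathsf S_k$ meets $[j..a-2\tau_k]$.

**Proposition 6.5.** *From a nonperiodic level-$k$ state, we can finish the query or reach a level-$(k+1)$ state in $O(L(1+\log_b(\mathrm{occ}(P)/\mathrm{occ}(P'))))$ time.*

*Proof.* Let $a-s$ be the offset of $a$. By consistency, all anchors in the range of Lemma 6.3 have this offset. The key of the anchor $j'+|P|$ therefore extends $P$ to $T[j'..j'+\ell)$, where

$$\ell=s-j+4\tau_{k+1}\in[4\tau_{k+1}..8\tau_{k+1}]$$

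does not depend on $j'$. Hence Lemma 6.4 applies with $U=P$. If the query continues, the resulting occurrence $j'$ satisfies $j'+\ell\in\mathsf A_{k+1}$, because $j'+s-j\in\mathsf S_k$. ∎

### 6.3 The Periodic Prefixes

Now suppose that $\mathsf S_k$ misses $[j..a-2\tau_k]$. By density, every length-$(3\tau_k-1)$ fragment of $P$ has a period at most $\tau_k/3$. By Fact 2.1, the shortest period $p$ of the first such fragment cannot break inside $P$. Thus $T[j..a)$ lies in a $k$-run.

By the bound on overlaps, this is the first $k$-run with $e\ge a$, so we can find it in $O(L)$ time. Let $H$ be its root and let $\delta=(f-j)\bmod p$.

Let $Q$ be the infinite extension of $P$ with period $p$. It consists of the last $\delta$ letters of $H$, followed by $H^\infty$. Put $d_g=\delta+gp$. Consider the suffixes whose longest common prefix with $Q$ has length in $[d_g..d_{g+1})$. Let $C_g^-$ contain those smaller than $Q$, and let $C_g^+$ contain those larger. These classes are consecutive intervals of SA, in the order

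$$\cdots,\ C^-_g,\ C^-_{g+1},\ \cdots\ \prec Q\prec\ \cdots,\ C^+_{g+1},\ C^+_g,\ \cdots.\tag{2}$$

**Lemma 6.6.** *Let $k'\ge k$ and $d_g\ge3\tau_{k'}$. Consider the $k'$-runs with root $H$, type $\pm$, and reach at least $d_g$. Mapping a run to the suffix starting at $f-d_g$ is a bijection from these runs onto $C_g^\pm$.*

*Proof.* For such a run, $T[f-d_g..e)$ is a prefix of $Q$, and its length lies in $[d_g..d_{g+1})$. The next letter of $Q$ is $T[e-p]\ne T[e]$. The suffix therefore belongs to $C_g^\pm$.

Conversely, take a suffix in $C_g^\pm$ starting at $j'$. Its longest common prefix with $Q$ has length at least $3\tau_{k'}$ and shortest period $p$. This prefix extends to the left to a unique $k'$-run. That run has root $H$, type $\pm$, and last boundary $j'+d_g$. ∎

Let $g_0$ be the least integer with $d_{g_0}\ge|P|$. Then $d_{g_0-1}\ge|P|-p\ge3\tau_k$. Let $F^\pm$ be the function $F_\delta$ of the level-$k$ family with root $H$ and type $\pm$, or zero if the family is empty. Lemma 6.6 gives

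$$F^\pm(g)=\sum_{g'\ge g}|C^\pm_{g'}|\qquad\text{for }g\ge g_0-1.\tag{3}$$

**Lemma 6.7.** *Let $c$ be the number of flagged anchors in the range of Lemma 6.3. Then*

$$\mathrm{beg}(Q)=\mathrm{beg}(P)+c+F^-(g_0).$$

*Proof.* Among the suffixes without prefix $P$, exactly $\mathrm{beg}(P)$ are smaller than $Q$. A suffix with prefix $P$ lies in a class with $g\ge g_0-1$. All suffixes in classes with $g\ge g_0$ have prefix $P$, and $F^-(g_0)$ of them are smaller than $Q$.

It remains to count the occurrences $j'$ of $P$ in $C^-_{g_0-1}$. By Lemma 6.6, these are the occurrences whose run has type $-$ and $f<j'+|P|$. Their anchors are exactly the flagged ones. ∎

**Proposition 6.8.** *Suppose the target lies in $C=C_g^\pm$, and put $d=d_g$. From a periodic level-$k$ state, we can finish the query or reach a state of higher level in time*

$$O\big(L(1+\log_b(d/p)+\log_b(|C|/\mathrm{occ}(P')))\big).$$

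*Moreover, $d\ge3\tau_k$, and $P'$ includes the first mismatch between the target and $Q$.*

*Proof.* The target has prefix $P$, so $g\ge g_0-1$ and $d\ge3\tau_k$. The algorithm has four steps.

1. Compute $\mu=\mathrm{beg}(Q)$ by Lemma 6.7.
2. Find the class of the target. In an ISA query, the run containing $T[j..a)$ gives the type and $d=f-j$. In an SA query with $i\le\mu$, the type is $-$ and we put $r=\mu-i+1$. For $i>\mu$, the type is $+$ and we put $r=i-\mu$. By (2) and (3), $g$ is the largest integer with $F^\pm(g)\ge r$.
3. Compute the number $\beta$ of suffixes preceding $C$. It is $\mu-F^-(g)$ for type $-$, and $\mu+F^+(g+1)$ for type $+$.
4. Let $k'\ge k$ be the largest level with $3\tau_{k'}\le d$. In the level-$k'$ family with root $H$ and the target's type, find the range of runs with reach at least $d$. Apply Lemma 6.4 with $U=Q[1..d]$. In an ISA query, the target's point is found from the known run end $e$.

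We check the assumption of Lemma 6.4. The range corresponds to $C$ by Lemma 6.6. Each key $Y$ includes the letter $T[e]$, so $UY$ includes a mismatch with $Q$. Any suffix with prefix $UY$ therefore lies in $C$ and has the same value of $e-f$. Since this value determines the length of the key before truncation, its key is $Y$.

Suppose the query continues. For the returned run, $P'=T[f-d..s+4\tau_{k'+1})$, where $s=e-2\tau_{k'}+1$. By Lemma 6.1, the right endpoint belongs to $\mathsf A_{k'+1}$. Moreover,

$$|P'|=4\tau_{k'+1}+d-2\tau_{k'}+(e-f+1)\in[4\tau_{k'+1}..8\tau_{k'+1}],$$

because $3\tau_{k'}\le d<3\tau_{k'+1}$ and $1\le e-f+1\le p$. We have thus reached a level-$(k'+1)$ state.

The $O(1)$ calls to Proposition 5.1 involve exponents at most $g+1\le d/p+1$. Apart from these calls and Lemma 6.4, the work takes $O(L)$ time. ∎

### 6.4 The Final Query Algorithm

**Proposition 6.9.** *SA and ISA queries take $O(L^2)$ time and do not modify the structure.*

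*Proof.* The tree of length-4 strings gives the first prefix $P_1$ in $O(\log N)=O(L^2)$ time. Either the query ends or we have a level-0 state. Each step raises the level, so there are at most $L$ steps. Let step $t$ turn $P_t$ into $P_{t+1}$, and put $m_t=\mathrm{occ}(P_t)$ and $m_0=n$.

We claim that the range queried in step $t$ has at most $m_{t-1}$ points. This is clear for $t=1$ and for nonperiodic steps. In a later periodic step at level $k$, every suffix in $C$ agrees with the target on

$$d\ge3\tau_k\ge8\tau_{k-1}\ge|P_{t-1}|$$

letters, which proves the claim. The range queries therefore cost

$$O\Big(L\sum_t\big(1+\log_b(m_{t-1}/m_{t+1})\big)\Big)=O(L^2).$$

Let $(p,d)$ and $(p',d')$ belong to two successive periodic steps. The prefix in the later step has period $p'$ and includes the mismatch that ends period $p$. By Fact 2.1, $p'>d-p\ge d/2$. The product of $d/p$ over all periodic steps is thus at most $2^Ln$. Hence the terms $L\log_b(d/p)$ also sum to $O(L^2)$. ∎

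## 7 Dynamic Text Implementation

We now maintain the components of Section 6.1, first for a bounded number of updates and then indefinitely.

**Proposition 7.1.** *These components can be maintained through fewer than $N$ text updates. Initialization and each update take $b^{O(1)}\log^3N\log\log N\log^*N$ worst-case time.*

*Proof.* We store $T$, the roots, the keys, and the unreversed contexts using Theorem 2.3. An update cuts the text into $O(1)$ pieces and reassembles them, possibly adding or removing a one-letter piece. We apply the same splits and concatenations to the stored text and to the position lists.

**Affected records.** Fix a level $k$ and let $\Delta=8\tau_{k+1}$. In the old or the new text, call a position *exposed* if it is within distance $\Delta$ of either end of its piece. An anchor is exposed if its position is. A run $T[\rho..e)$ is exposed if some position of $[\rho..e]$ is.

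The fragment $T[a-\Delta..a+\Delta]$ determines whether $a$ is an anchor, as well as all of its attributes. For the flag, note that $f<a$ forces $e<a+p$. Similarly, $T[\rho-1..e+\Delta]$ determines whether $T[\rho..e)$ is a run, as well as its attributes. The unexposed records of the old and the new text therefore coincide. It suffices to delete the exposed records of the old text and insert those of the new one.

**Finding the records.** The exposed positions form $O(1)$ intervals of length $O(b\tau_k)$. We extract fragments of length $O(b\tau_k)$ around them and compute their synchronizing sets for $\tau_k$ and, if $k>0$, for $\tau_{k-1}$. This gives all $O(b^2\log^*N)$ exposed anchors and their offsets.

Every exposed run contains a length-$\tau_k$ fragment that starts at a multiple of $\tau_k$ and lies within $3\tau_k$ of an exposed position. There are $O(b)$ such fragments. We compute their periods, and we extend those with period at most $\tau_k/3$ by longest common prefix and suffix queries. This finds all exposed runs. The remaining attributes take $O(1)$ operations of Theorem 2.3 per record.

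**Storing the records.** A new record is placed in its sorted list with $O(\log N)$ comparisons, each taking $O(\log N\log^*N)$ time. Inserting or deleting an anchor changes $O(1)$ weights.

Theorem 4.1 needs constant-time comparisons. For $x$-coordinates, each instance keeps all points ever inserted in an order-maintenance list. A new point goes directly after its predecessor among the current points, or at the front if it has none. For $y$-coordinates, we keep all distinct keys ever used in a balanced tree and an order-maintenance list. Locating a new key takes $O(\log N)$ string comparisons.

By Theorem 4.1 and Proposition 5.1, each record costs $b^{O(1)}\log^2N\log\log N$ time. This also covers creating the empty structures of a new family. There are $O(b^2\log^*N)$ records on each of the $L+1$ levels, which gives the update bound. Initialization creates $O(L)$ empty structures and the single anchor of the sentinel. ∎

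*Proof of Theorem 1.2.* Combine Propositions 6.9 and 7.1. For row (a), take $b=32$. For row (b), take $b=\max(32,\lfloor\log^\alpha N\rfloor)$ with a sufficiently small constant $\alpha>0$, so that $L=O(\log N/\log\log N)$.

We remove the bound on the number of updates by global rebuilding. An *epoch* that starts with text length $n$ lasts for $\lceil n/4\rceil$ updates. The text is also kept in a persistent balanced tree, so its state at the start of the epoch remains accessible.

During the epoch, we build a new instance with parameter $\sigma+3n$ in place of $N$. It receives the $n-1$ insertions that produce the starting text, followed by the updates of the epoch. We perform five of these operations per update, so the instance has caught up when the epoch ends. It then serves the next epoch and is discarded.

Each instance receives fewer than $3n$ updates, and the text length stays $\Theta(n)$ during its lifetime. The first epoch is served by an instance created at initialization. ∎

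## 8 Lower Bound from Range Counting

In *dominance counting*, up to $R$ points are inserted into $[1..R]^2$. A query $(x,y)$ counts the inserted points $(x',y')$ with $x'\ge x$ and $y'\le y$. This is the usual problem with one axis reflected.

**Theorem 8.1 ([LWY18]).** *With $\Theta(\log R)$-bit cells and polylogarithmic worst-case update time, dominance counting requires query time $\log^{3/2}R/(\log\log R)^{O(1)}$.*

Theorem 1.3 follows from this bound and the next reduction. The same paper [LWY18] also transfers its bound from counting to range selection.

**Proposition 8.2.** *In the cell-probe model, dominance counting reduces to maintaining a text of length $\Theta(R^4)$ over five letters. An insertion uses three substitutions. A query uses two SA queries or, alternatively, two ISA queries.*

*Proof.* Use the sentinel and letters $\mathtt a<\mathtt b<\mathtt c<\mathtt d$. Let

$$V=\mathtt c^{R(2R+3)},\qquad K=|V|+1,\qquad Z=\prod_{y=0}^{R}(\mathtt c^R\mathtt d\,\mathtt c^y\mathtt b)^K.$$

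The initial text is $VZ$ followed by the sentinel. It depends only on $R$, so its memory image can be built into the cell-probe algorithm. Each cell stores the XOR of its current and initial contents.

Divide $V$ into $R$ slots of length $2R+3$. To insert $(x',y')$, use three substitutions to write $\mathtt a\,\mathtt c^{x'}\mathtt d\,\mathtt c^{y'}\mathtt a$ into an unused slot, with $\mathtt d$ at its center.

Let $W_{x,y}=\mathtt c^x\mathtt d\,\mathtt c^y\mathtt b$. The suffixes in the lexicographic interval $[W_{x,0},W_{x,y})$ are of two kinds.

- Those starting with $\mathtt c^x\mathtt d\,\mathtt c^{y'}\mathtt a$ for $1\le y'\le y$. There is one for each point counted by the query.
- Those starting with $W_{x,y'}$ for $0\le y'<y$. There are $Ky$ of them.

The answer is therefore $\mathrm{beg}(W_{x,y})-\mathrm{beg}(W_{x,0})-Ky$. It remains to compute $\mathrm{beg}(W)$ with one query, for either of these two strings $W$.

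The string $W$ has exactly $K$ occurrences, all in $Z$. Suffixes starting after $V$ never change, so their relative order is known. One ISA query at the occurrence with the smallest suffix returns $\mathrm{beg}(W)+1$.

For SA queries, write $\mathrm{beg}(W)=\beta+z$. Here $\beta$ is the known contribution of the suffixes starting after $V$, and $0\le z<K$. Then $\mathrm{SA}[\beta+K]$ is the $(K-z)$th occurrence of $W$ in suffix order, which reveals $z$. ∎

## References

- [AB20] A. Amir, I. Boneh. Update query time trade-off for dynamic suffix arrays. ISAAC 2020.
- [AB21] A. Amir, I. Boneh. Dynamic suffix array with sub-linear update time and poly-logarithmic lookup time. arXiv:2112.12678.
- [AT07] A. Andersson, M. Thorup. Dynamic ordered sets with exponential search trees. J. ACM, 2007.
- [BGJS11] G. S. Brodal, B. Gfeller, A. G. Jørgensen, P. Sanders. Towards optimal range medians. Theor. Comput. Sci., 2011.
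- [BST85] S. W. Bent, D. D. Sleator, R. E. Tarjan. Biased search trees. SIAM J. Comput., 1985.
- [DS87] P. F. Dietz, D. D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.
- [Fen94] P. M. Fenwick. A new data structure for cumulative frequency tables. Softw. Pract. Exp., 1994.
- [FW93] M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. J. Comput. Syst. Sci., 1993.
- [GGV03] R. Grossi, A. Gupta, J. S. Vitter. High-order entropy-compressed text indexes. SODA 2003.
- [KK19] D. Kempa, T. Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
- [KK22] D. Kempa, T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022; arXiv:2201.01285.
- [KK23] D. Kempa, T. Kociumaka. Collapsing the hierarchy of compressed data structures: Suffix arrays in optimal compressed space. FOCS 2023.
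- [KN08] M. Karpinski, Y. Nekrich. Searching for frequent colors in rectangles. CCCG 2008.
- [Ko26] Y. K. Ko. An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures. FOCS 2026; arXiv:2603.25914.
- [Lar12] K. G. Larsen. The cell probe complexity of dynamic range counting. STOC 2012.
- [LWY18] K. G. Larsen, O. Weinstein, H. Yu. Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds. STOC 2018; arXiv:1703.03575.
- [MM93] U. Manber, G. Myers. Suffix arrays: A new method for on-line string searches. SIAM J. Comput., 1993.
- [NT24] T. Nishimoto, Y. Tabei. Dynamic suffix array in optimal compressed space. arXiv:2404.07510.
- [Ove83] M. H. Overmars. *The Design of Dynamic Data Structures.* Springer, 1983.
- [WL85] D. E. Willard, G. S. Lueker. Adding range restriction capability to dynamic data structures. J. ACM, 1985.
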